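\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}

\title[Smith algebras and Jordan determinants]{Smith algebras attached to an arbitrary pair of polynomials, and a characterization of Jordan determinants}
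\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a polynomial on a complex vector space $V$, let $Q$ be a polynomial on $V^*$, and put $X=P(x)$, $Y=Q(\partial)$. When $P$ and $Q$ are the determinant of a simple Jordan algebra, Rubenthaler proved that $X$, $Y$ and the Euler operator generate, over a suitable commutative ring, a quotient of a generalized Smith algebra. We determine all pairs of polynomials for which a theorem of this kind holds, assuming no group action, homogeneity, irreducibility or nondegeneracy. We show that the single relation $[XY,YX]=0$ is necessary and sufficient, and that it gives the center and the defining relations in closed form. We also solve this relation completely. If $P$ and $Q$ involve all the variables, they are, up to translations and constants, products of powers of Jordan determinants. Every other solution takes the same form over a field of parameters.
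\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{}
The theory of spherical harmonics rests on the ${\mathfrak{sl}}_2$-triple formed by a nondegenerate quadratic form, its Laplacian and a shift of the Euler operator $E$. For forms of degree at least three, Igusa [Ig] showed that the corresponding Lie algebra is infinite dimensional. The associative algebra may nevertheless stay close to ${\mathcal U}({\mathfrak{sl}}_2)$.

Let $\Delta$ be the determinant of a simple complex Jordan algebra of rank $n+1$, and let $X=\Delta(x)$, $Y=\Delta(\partial)$. Let $\cT=\C[X,X^{-1},Y,E]$, let $\cT_0$ be its part of degree zero and $\cZ(\cT)$ its center. The main theorem of Rubenthaler's paper [Ru-1] (Theorem 7.3.2) says that $\cT_0[X,Y]$ is the $\cZ(\cT)$-algebra with generators $X,Y,E$ and defining relations
\begin{equation}\label{eq-intro}
\begin{gathered}
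{[E,X]}=(n+1)X,\qquad [E,Y]=-(n+1)Y,\\
XY=u(E),\qquad YX=u(E+n+1),
\end{gathered}
\end{equation}
for some $u\in\cZ(\cT)[t]$. It is therefore a quotient of one of the algebras of Smith [Sm], taken over the ring $\cZ(\cT)$.

The subject was then developed for multiplicity free spaces with a one dimensional quotient, by Levasseur [Le] for the radial components and by Rubenthaler [Ru-2], [Ru-3] for the algebra itself. In these works a reductive group acts without multiplicities, and in [Ru-1], [Ru-2], [Ru-3] the relations are derived from a Harish-Chandra isomorphism. The question from which [Ru-1] and [Ru-2] start involves no group: it asks what remains of the theory when the quadratic form is replaced by an arbitrary homogeneous polynomial.

We answer this question for the theorem just recalled. Let $P\in\C[V]$ and $Q\in\C[V^*]$ be any nonzero polynomials, and put $X=P(x)$, $Y=Q(\partial)$. The relations \eqref{eq-intro} force $XY$ and $YX$ to commute. When these two operators commute we call $(P,Q)$ a \emph{Smith pair}. Our results are the following.

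\smallskip
a) \emph{The presentation \eqref{eq-intro} of $\cT_0[X,Y]$ holds for every Smith pair of forms of degree $n+1$.} The polynomial $u$ is obtained by substituting $s=(t-E)/(n+1)$ in $X^{1-s}YX^s$, which is a polynomial in $s$, and its coefficients generate $\cZ(\cT)$. For any other Smith pair with $[X,Y]\neq0$ the same is true with an explicit substitute for $E$ (Theorem \ref{th-main}).

\smallskip
b) \emph{Suppose that neither $P$ nor $Q$ is invariant under a nonzero translation. Then $(P,Q)$ is a Smith pair if and only if $V$ is a direct sum of simple Jordan algebras $J_i$, with determinants $\Delta_i$, in such a way that}
$$P(x)=c\prod_i\Delta_i(x_i-x_i^0)^{m_i},\qquad Q(\xi)=c'\prod_i\Delta_i(\xi_i-\xi_i^0)^{m_i}$$
(Theorem \ref{th-reduced}).

\smallskip
c) \emph{In general, $(P,Q)$ is a Smith pair if and only if it has the form {\rm b)} over a field of parameters} (Theorem \ref{th-classification}).

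\smallskip
Thus Rubenthaler's theorem extends to families of forms which contain arbitrary polynomials as data (Remark \ref{rem-examples}), and c) gives its exact range. Note that nothing is assumed about the Hessians in b). To show that they do not vanish is the main difficulty.

\subsection{}
The paper is organized as follows.

In Section 2 we study a constant coefficient operator along a hypersurface, and we recall the facts on Jordan algebras which are needed.

In Section 3 we characterize Smith pairs by a condition on the conormal cones of $P$ and $Q$, and we prove that they satisfy $X^{1-s}YX^s=Y^sXY^{1-s}$ for all $s\in\Z$. This identity takes the place of the Harish-Chandra isomorphism.

Section 4 concerns the polynomials which are affine in every direction of an irreducible cone. We bound from below the rank of a quadratic relation between them and examine the case of equality.

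In Section 5 this bound is applied to $P$ and to $Q$ in turn, which gives the nonvanishing of the Hessians and then the classification. As an application we show that only Jordan determinants can have a theory of harmonic polynomials of the classical kind.

Section 6 gives the generators and relations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conormal cones and Jordan algebras}

\subsection{Basic definitions}\hfill

Throughout, $V$ is a finite dimensional complex vector space and $\partial_v$ is the derivative in the direction $v$. For $f\in\C[V]$ let $W(f)\subset V^*$ be the span of the differentials $df(x)$. Its annihilator is $\{v\mid\partial_vf=0\}$, and $f$ is a polynomial in the elements of $W(f)$.

If $f$ is irreducible, its \emph{conormal cone} $C(f)\subset V^*$ is the Zariski closure of
$$\{\lambda\,df(x)\mid \lambda\in\C,\ f(x)=0\}.$$
This cone is irreducible. It spans $W(f)$, because a derivative $\partial_vf$ which vanishes on $\{f=0\}$ is divisible by $f$, hence zero. For a polynomial $g$ on $V^*$ the same definitions give subsets $W(g)$ and $C(g)$ of $V$. If $W(f)\perp W(g)$, the operators $f(x)$ and $g(\partial)$ commute.

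\subsection{The order of an operator along a hypersurface}\label{sec-order}\hfill

Let $f\in\C[V]$ be irreducible. Near a smooth point, and in suitable linear coordinates $(x_1,x')$, the hypersurface $\{f=0\}$ is a graph $x_1=\phi(x')$, with $\phi$ holomorphic on a ball $\Omega'$. Moving the point and shrinking the ball, we may assume that the Hessian of $\phi$ has constant rank. We fix such a base point and put $z=x_1-\phi(x')$ on $\Omega=\C\times\Omega'$. The multiples of the covectors $dz(x)$, $x\in\Omega$, are Zariski dense in $C(f)$.

Let $g\in\C[V^*]$ be nonzero. In the coordinates $(z,x')$ we have
\begin{equation}\label{eq-order}
g(\partial)=\sum_{k=0}^{\nu}\delta_k\,\partial_z^k,\qquad\delta_\nu\neq0,
\end{equation}
where the $\delta_k$ are holomorphic differential operators on $\Omega'$, independent of $z$. Put $\nu_f(g)=\nu$. As the differential operators on $\Omega'$ form a domain, we have $\nu_f(gg')=\nu_f(g)+\nu_f(g')$.

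\begin{lemma}\label{lem-local}
Let $k=0$ or $1$. Then $\nu_f(g)\leq k$ if and only if $\partial_\eta^{k+1}g=0$ for all $\eta\in C(f)$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of holomorphic germs at $0\in V$, with maximal ideal $\mathfrak m$. The ideal
$$I=\{a\in\cO\mid (g(\partial)(ah))(0)=0\text{ for all }h\in\cO\}$$
has finite codimension. For a linear form $\eta$ one has $\eta^j\in I$ if and only if $\partial_\eta^jg=0$. For $x\in\Omega$ let $\varepsilon(x)$ and $\ell(x)$ be the classes in $\cO/I$ of the germs
$$y\mapsto z(x+y)-z(x)\qquad\text{and}\qquad y\mapsto\langle dz(x),y\rangle .$$
They depend holomorphically on $x$. The inequality $\nu_f(g)\leq k$ means that $(\ad z)^{k+1}g(\partial)=0$, that is $\varepsilon^{k+1}\equiv0$. The other condition means that $\ell^{k+1}\equiv0$.

We use the classical fact that the fibers of a gradient map of constant rank are affine. Indeed $dz$ is locally a submersion onto a submanifold $Z$ of $V^*$. The tangent space at $x$ to the fiber is the kernel $K$ of the Hessian of $z$. This is the annihilator of $T_{dz(x)}Z$, so it is constant along the fiber. Hence $dz$ is constant on $x+K$ near $x$.

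Let $\mathfrak a\subset\cO/I$ be the image of the ideal of $K$. It is generated by the elements $\partial_i\ell(x)$, where $\partial_i=\partial/\partial x_i$. The germ defining $\varepsilon-\ell$ vanishes on $K$ together with its differential. The germ defining $\partial_i\varepsilon-\partial_i\ell$ vanishes on $K$ and lies in $\mathfrak m^2$. Therefore, at $x$,
$$\varepsilon-\ell\in\mathfrak a^2,\qquad \partial_i\varepsilon-\partial_i\ell\in\mathfrak m\mathfrak a .$$
By Nakayama's lemma the $\partial_i\varepsilon(x)$ also generate $\mathfrak a$.

Let $\alpha$ be either of the functions $\varepsilon,\ell$, and let $\beta$ be the other. If $\alpha\equiv0$, then $\mathfrak a=0$ and $\beta\equiv0$. If $\alpha^2\equiv0$, two differentiations give $\partial_i\alpha\,\partial_j\alpha=-\alpha\,\partial_i\partial_j\alpha$. Then $\mathfrak a^2\subset(\alpha)$, so $\beta\in(\alpha)$ and $\beta^2\equiv0$.
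\end{proof}

\subsection{Pairs of Jordan type}\label{sec-jordan}\hfill

We refer to [F-K] and [Ja] for the following facts. Let $J$ be a finite dimensional complex Jordan algebra with unit $\one$. Let $L(x)$ be the multiplication by $x$, and put $R(x)=2L(x)^2-L(x^2)$. If $R(x)$ is invertible, so is $x$, and $x^{-1}=R(x)^{-1}x$. If $J$ has no nonzero ideal consisting of nilpotent elements, it is a direct sum of simple algebras.

If $J$ is simple, its determinant $\Delta$ is irreducible and the form $\tr(xy)$ is associative and nondegenerate. We identify $J^*$ with $J$ by means of this form. Then
$$d\log\Delta(x)=x^{-1},\qquad \Delta(R(x)y)=\Delta(x)^2\Delta(y).$$
An element with distinct eigenvalues $\lambda_i$ can be written $\sum\lambda_ic_i$, where the $c_i$ are orthogonal primitive idempotents with sum $\one$. For a primitive idempotent $c$, the operator $L(c)$ is diagonalizable with eigenvalues among $1,\frac12,0$, and its eigenspace for $1$ is $\C c$.

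\begin{lemma}\label{lem-det}
If $J$ is simple, then $\partial_\eta^2\Delta=0$ for all $\eta\in C(\Delta)$.
\end{lemma}

\begin{proof}
A generic point $x$ of $\{\Delta=0\}$ has distinct eigenvalues, so $d\Delta(x)=\sum_i(\prod_{j\neq i}\lambda_j)c_i$ is a multiple of a primitive idempotent $c$. The operator $R(\one+(\mu-1)c)$ acts by $\mu^2,\mu,1$ on the three eigenspaces of $L(c)$, and it multiplies $\Delta$ by $\mu^2$. Hence $\Delta$ has degree at most one in the direction $c$.
\end{proof}

\begin{definition}\label{def-jordan}
A pair $(P,Q)\in\C[V]\times\C[V^*]$ is of Jordan type if $V$ can be identified with a direct sum $J_1\oplus\dots\oplus J_l$ $(l\geq0)$ of simple Jordan algebras, with determinants $\Delta_i$, so that
$$P(x)=c\prod_{i=1}^l\Delta_i(x_i-x_i^0)^{m_i},\qquad Q(\xi)=c'\prod_{i=1}^l\Delta_i(\xi_i-\xi_i^0)^{m_i},$$
where $c,c'\neq0$, $x_i^0,\xi_i^0\in J_i$, and the $m_i$ are positive integers. The same definition is used over any algebraically closed field of characteristic zero.
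\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smith pairs}

\subsection{Definitions and basic properties}\hfill

Let $\bD(V)$ be the Weyl algebra of $V$ and $\cK$ its skew field of fractions. Let $P\in\C[V]$ and $Q\in\C[V^*]$ be nonzero, and put $X=P(x)$, $Y=Q(\partial)$.

\begin{definition}
The pair $(P,Q)$ is a Smith pair if $XY$ commutes with $YX$. It is reduced if $W(P)=V^*$ and $W(Q)=V$.
\end{definition}

For $s\in\Z$ define two elements of $\cK$ by
$$D(s)=D_{P,Q}(s)=X^{1-s}YX^s,\qquad \widetilde D(s)=\widetilde D_{P,Q}(s)=Y^sXY^{1-s}.$$
For Jordan determinants the operators $D(s)$ go back to Selberg, see [F-K] and [Ru-1, 5.2]. If $\theta(a)=[a,X]$, then $\theta^k(Y)=0$ for large $k$ and $D(s)=\sum_k\binom sk X^{1-k}\theta^k(Y)$. Thus $D(s)$ is a polynomial in $s$ with coefficients in $\cK$.

The roles of $P$ and $Q$ are symmetric. Indeed the map
\begin{equation}\label{eq-fourier}
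p(x)q(\partial_x)\longmapsto q(\xi)p(\partial_\xi)
\end{equation}
is an anti-isomorphism from $\bD(V)$ onto $\bD(V^*)$. It extends to the skew fields, and it sends $D_{P,Q}$ to $\widetilde D_{Q,P}$ and $\widetilde D_{P,Q}$ to $D_{Q,P}$. In particular $(P,Q)$ is a Smith pair if and only if $(Q,P)$ is.

\subsection{A criterion, and the fundamental identity}

\begin{theorem}\label{th-criterion}
The following conditions are equivalent.

{\rm i)} $(P,Q)$ is a Smith pair.

{\rm ii)} $Q(\partial)\big(P^2\C[V]\big)\subset P\,\C[V]$ and $P(\partial)\big(Q^2\C[V^*]\big)\subset Q\,\C[V^*]$.

{\rm iii)} One can write $P=P_0\prod_{i=1}^lP_i^{m_i}$ and $Q=Q_0\prod_{i=1}^lQ_i^{m_i}$, with $m_i\geq1$ and $P_i,Q_i$ irreducible for $i\geq1$, so that $W(P_i)\perp W(Q_j)$ unless $i=j\geq1$, and so that for $i\geq 1$
$$\partial_\eta^2Q_i=0\quad(\eta\in C(P_i)),\qquad\partial_v^2P_i=0\quad(v\in C(Q_i)).$$

{\rm iv)} For every $s\in\Z$ one has $D(s)=\widetilde D(s)$, and this element lies in $\bD(V)$.

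\noindent When they hold, the operators $D(s)$ commute with each other, and
\begin{equation}\label{eq-shift}
X^{-1}D(s)X=YD(s)Y^{-1}=D(s+1).
\end{equation}
\end{theorem}

\begin{proof}
Condition iv) gives \eqref{eq-shift} at once. Then $D(0)=XY$ commutes with every $D(s)$. Conjugating by powers of $X$, we see that all the $D(s)$ commute. Since $D(1)=YX$, this gives i).

\smallskip
i) $\Rightarrow$ ii). We have $YX^2Y=XY^2X$. The operator $Y$ is surjective on $\C[V]$, as its transpose is the multiplication by $Q$ on formal power series. This gives the first inclusion, and the second follows by symmetry.

An operator with rational coefficients which preserves $\C[V]$ lies in $\bD(V)$. Hence ii) says exactly that $D(2)$ and $\widetilde D(2)$ belong to $\bD(V)$.

\smallskip
ii) $\Rightarrow$ iii). Write $P=c\prod f_i^{a_i}$ and $Q=c'\prod g_j^{b_j}$ with pairwise non proportional irreducible factors. Apply \ref{sec-order} to $f_i$, at a base point where the other factors do not vanish. As $YX^2=XD(2)$, the operator $Y$ sends germs divisible by $z^{2a_i}$ to germs divisible by $z^{a_i}$. Suppose that $\nu=\nu_{f_i}(Q)>a_i$, and put $N=\nu+a_i-1\geq2a_i$. By \eqref{eq-order}, for a function $h$ of $x'$,
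$$Y(z^Nh)\equiv\frac{N!}{(N-\nu)!}\,z^{a_i-1}\delta_\nu h\pmod{z^{a_i}}.$$
This contradicts $\delta_\nu\neq0$. Using also the symmetry, we obtain
$$\sum_jb_j\nu_{f_i}(g_j)\leq a_i,\qquad\sum_ia_i\nu_{g_j}(f_i)\leq b_j .$$
Say that $f_i$ and $g_j$ are linked if $W(f_i)\not\perp W(g_j)$. By Lemma \ref{lem-local}, both $\nu_{f_i}(g_j)$ and $\nu_{g_j}(f_i)$ are then positive, so $b_j\leq a_i\leq b_j$. It follows that $a_i=b_j$, that both orders equal $1$, and that $f_i$ and $g_j$ are linked to no other factor. We take the linked pairs as the $(P_i,Q_i)$ and put the remaining factors in $P_0$ and $Q_0$. Lemma \ref{lem-local} now gives iii).

\smallskip
iii) $\Rightarrow$ iv). We argue by induction on $\deg P+\deg Q$. Put $X_i=P_i(x)$ and $Y_i=Q_i(\partial)$. Operators with different indices commute, and $X_0$ commutes with $Y_0$. For any pair and any $t\in\Z$ one has
\begin{align*}
X^{m-t}Y^mX^t&=D(t-m+1)\cdots D(t-1)D(t),\\
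Y^tX^mY^{m-t}&=\widetilde D(t)\widetilde D(t-1)\cdots\widetilde D(t-m+1).
\end{align*}
Apply this to $(P_i,Q_i)$ with $m=m_i$ and $t=m_is$. Since iv) makes the factors commute, iv) for the pairs $(P_i,Q_i)$, $i\geq1$, implies iv) for $(P,Q)$. We may therefore assume that $P=P_1$ and $Q=Q_1$ are irreducible.

\emph{Step 1: $D(s)$ and $\widetilde D(s)$ lie in $\bD(V)$.} By Lemma \ref{lem-local} we have $Y=\delta_0+\delta_1\partial_z$, so $z^{1-s}Yz^s=zY+s\delta_1$ is holomorphic. Near the base point $P/z$ is a unit, so $D(s)$ is holomorphic there. Its coefficients lie in $\C[V][P^{-1}]$ and $P$ is irreducible, hence they are polynomials. The assertion on $\widetilde D(s)$ follows by symmetry.

\emph{Step 2: $\rho(s)=D(s)-\widetilde D(s)$ commutes with $X$ and $Y$.} Let $v\in C(Q)$ and $P'=\partial_vP$. We claim that $\partial_v$ commutes with $\rho(s)$. This is clear if $P'=0$, so let $P'\neq0$. The translation by $\lambda v$ defines an automorphism $\tau_\lambda$ which fixes $Y$ and sends $P$ to $P+\lambda P'$. Hence
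$$\tau_\lambda\widetilde D(s)=\widetilde D(s)+\lambda\widetilde D_{P',Q}(s),\qquad
\lambda^{-1}\tau_\lambda D(s)=D_{P'+P/\lambda,\,Q}(s).$$
As $\lambda\to\infty$, the coefficients of the last operator tend to those of $D_{P',Q}(s)$ wherever $P'\neq0$. By Step 1, $\tau_\lambda D(s)$ is a polynomial in $\lambda$. It is therefore equal to $D(s)+\lambda D_{P',Q}(s)$. Consequently
$$D_{P',Q}(s)=[\partial_v,D(s)],\qquad\widetilde D_{P',Q}(s)=[\partial_v,\widetilde D(s)].$$
These operators lie in $\bD(V)$. So $(P',Q)$ satisfies ii), hence iii), hence iv) by induction. This proves the claim. Since $C(Q)$ spans $W(Q)$, the operator $\rho(s)$ commutes with $Y$. By symmetry it commutes with $X$.

\emph{Step 3: $\rho=0$.} Put $\gamma(s)=\rho(s)-\rho(s+1)$. By Step 2,
$$YD(s)Y^{-1}=\widetilde D(s+1)+\rho(s)=D(s+1)+\gamma(s).$$
Conjugation by $X$ gives $[D(0),D(s)]=\gamma(s)D(0)$. Conjugating again by powers of $X$, we get
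\begin{equation}\label{eq-gamma}
[D(t),D(t+s)]=\gamma(s)D(t)\qquad(s,t\in\Z).
\end{equation}
The bracket is skew, so $\gamma(s)D(t)+\gamma(-s)D(t+s)=0$. The leading coefficient in $t$ gives $\gamma(-s)=-\gamma(s)$. Thus $\gamma(s)\big(D(t)-D(t+s)\big)=0$. If $D(t)=D(t+s)$, then $\gamma(s)=0$ by \eqref{eq-gamma}. So $\gamma(s)=0$ in all cases, and $\rho(s)=\rho(0)=0$.
\end{proof}

Condition iii) and Lemma \ref{lem-det} give:

\begin{cor}\label{cor-jordan-smith}
A pair of Jordan type is a Smith pair.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials which are affine along a cone}

\subsection{The minimal rank}\hfill

In this section $C\subset V$ is an irreducible closed cone which spans $V$. Put
$$\cP=\cP(C)=\{p\in\C[V]\mid\partial_v^2p=0\text{ for all }v\in C\}.$$
This space is graded, and it is stable under translations and differentiations. It is finite dimensional, because in a basis taken from $C$ its elements have degree at most one in each coordinate. Its part $\cP_2$ of degree two consists of the quadratic forms which vanish on $C$.

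We assume that $\cP_2\neq0$, and we denote by $r=r(C)$ the least rank of a nonzero element of $\cP_2$. A product of two nonzero linear forms cannot vanish on $C$, so $r\geq3$.

\begin{lemma}\label{lem-sing}
If $p\in\cP$ is nonzero, every component of $\{p=0,\ dp=0\}$ has codimension at least $r$ in $V$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component, and let $\mu\geq2$ be the least multiplicity of $p$ on $\Sigma$. Choose a smooth point $x$ of $\Sigma$ where the multiplicity is $\mu$, and let $F\in\cP$ be the term of degree $\mu$ of $p(x+\cdot)$. The derivatives of $p$ of order $\mu-1$ vanish on $\Sigma$, so $\partial_wF=0$ for $w\in T_x\Sigma$. A nonzero derivative of $F$ of order $\mu-2$ is then an element of $\cP_2$ whose rank is at most the codimension of $\Sigma$.
\end{proof}

\begin{lemma}\label{lem-cubic}
Suppose that $r=2k$. Then $\cP$ contains no nonzero cubic form $F=\sum_{i=1}^k\lambda_iq_i$, where the $\lambda_i$ are independent linear forms and the $q_i$ are quadratic forms.
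\end{lemma}

\begin{proof}
Let $F$ be such a form. Put $H=\bigcap\ker\lambda_i$, and let $H_0\subset H$ be the common kernel of the forms $q_i|_H$. For $w\in H$ we have $\partial_wF=\sum\lambda_i\,\partial_wq_i\in\cP_2$. If the $k$ linear forms $(\partial_wq_i)|_H$ are dependent, then $\partial_wF$ has rank less than $2k$, so $\partial_wF=0$. Taking the differential of this identity at the points of $H$, we then find $(\partial_wq_i)|_H=0$ for all $i$, that is $w\in H_0$.

Now $k\geq2$. If $H_0\neq H$, some nontrivial combination of $q_1$ and $q_2$ is degenerate on $H/H_0$. This gives $w\notin H_0$ for which the forms $(\partial_wq_i)|_H$ are dependent, which is impossible. So $H_0=H$, and $\partial_wF=0$ for all $w\in H$. A nonzero first derivative of $F$ then has rank at most $k<r$, a contradiction.
\end{proof}

\subsection{Quadratic relations}

\begin{definition}
A relation is a symmetric polynomial $\Psi(x,y)\in\cP\otimes\cP$ such that $\Psi(x,x)=0$. We denote by $\cL(\Psi)\subset\cP$ the span of the polynomials $\Psi(x,\cdot)$. Its dimension is the rank of $\Psi$.
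\end{definition}

The homogeneous components of a relation are relations, and so are its translates $\Psi(x+w,y+w)$. By symmetry, a relation vanishes to order at least two at each point of the diagonal.

\begin{prop}\label{prop-relations}
Let $\Psi$ be a nonzero relation.

{\rm 1)} The rank of $\Psi$ is at least $r+2$.

{\rm 2)} Suppose that the rank is $r+2$, and that some element of $\cL(\Psi)$ is nonzero at $x_0$. Then $\Psi$ vanishes to order exactly two at $(x_0,x_0)$.
\end{prop}

\begin{proof}
1) Write $\Psi(x,y)=\sum_{i=1}^m\Theta_i(x)\Theta_i(y)$ with independent $\Theta_i\in\cP$. Outside their common zeros, the $\Theta_i$ define a morphism to the projective quadric $\sum t_i^2=0$, of dimension $m-2$. Let $x$ be a point where it is defined, and put $p=\Psi(x,\cdot)\neq0$. The fiber through $x$ has codimension at most $m-2$. Both $p$ and $dp$ vanish on it, because $\sum\Theta_i^2=0$ and $\sum\Theta_i\,d\Theta_i=0$. Lemma \ref{lem-sing} gives $m-2\geq r$.

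\smallskip
2) Among all counterexamples $(\Psi,x_0)$, choose one whose order $N\geq3$ is least. We may assume that $x_0=0$. Take $p\in\cL(\Psi)$ with $p(0)=1$. As $t\to0$, the relations $\Psi_t=t^{-N}\Psi(tx,ty)$ tend to a nonzero homogeneous relation $\Psi_0$. By 1), the rank does not drop in the limit. Hence $\cL(\Psi_t)$ tends to $\cL(\Psi_0)$ in the Grassmannian of $\cP$. As $p(t\,\cdot)\in\cL(\Psi_t)$, we get $1\in\cL(\Psi_0)$. So we may assume that $\Psi$ is homogeneous of degree $N$ and that $1\in\cL(\Psi)$.

Let $v\in C$, and let $\partial_v,\partial'_v$ be the derivatives in $x$ and in $y$. We have
$$\Psi(x+tv,y+tv)=\Psi+t(\partial_v+\partial'_v)\Psi+t^2\partial_v\partial'_v\Psi .$$
The last coefficient is a relation. Its rank is at most $\dim\partial_v\cL(\Psi)\leq r+1$, so it is zero.

Suppose that $(\partial_v+\partial_v')\Psi=0$ for all $v\in C$. Then $\Psi$ is a function of $x-y$, and $\cL(\Psi)$ is stable under differentiation. It contains a nonzero form of degree $N$, hence a nonzero element of $\cP_2$, hence $r$ independent linear forms, as well as $1$. Its dimension is then at least $r+3$, which is false.

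So there is $v\in C$ such that $\Psi$ has order $N-1$ at $(v,v)$. Since $1\in\cL(\Psi)$, the minimality of $N$ forces $N=3$. We can then write
$$\Psi(x,y)=F(x)+F(y)-\sum_{i=1}^k\big(\lambda_i(x)q_i(y)+q_i(x)\lambda_i(y)\big),$$
with a cubic form $F\in\cP$, independent linear forms $\lambda_i$ and independent quadratic forms $q_i$. We have $F\neq0$, because $1\in\cL(\Psi)$. The rank of $\Psi$ is thus $2k+2$, so $r=2k$. Finally $\Psi(x,x)=0$ gives $F=\sum\lambda_iq_i$. This contradicts Lemma \ref{lem-cubic}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of Smith pairs}

\subsection{The Hessians do not vanish}\label{sec-hessian}\hfill

In \ref{sec-hessian} and \ref{sec-structure}, $(P,Q)$ is a reduced Smith pair with $P$ and $Q$ irreducible. The cones $C=C(Q)$ and $C^*=C(P)$ span $V$ and $V^*$. By Theorem \ref{th-criterion},
$$P\in\cP=\cP(C),\qquad Q\in\cP^*=\cP(C^*).$$
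Put $\varphi=dP/P$ and $\psi=dQ/Q$. The values of $\varphi$ span $V^*$, and its derivative $\varphi'(x):V\to V^*$ is symmetric.

\begin{prop}\label{prop-hessian}
The map $\varphi'(x)$ is invertible whenever $P(x)\neq0$, and $\psi'(\xi)$ is invertible whenever $Q(\xi)\neq0$.
\end{prop}

\begin{proof}
If $P$ or $Q$ has degree one, then $\dim V=1$ and the assertion is clear. Otherwise $\cP_2$ and $\cP_2^*$ are nonzero. Put $r=r(C)$ and $r^*=r(C^*)$.

\emph{Step 1: $r=r^*$.} Let $B\in\cP_2^*$ have rank $r^*$, and write $B=\sum w_i^2$, where $(w_i)$ is a basis of $W(B)\subset V$. Since $B$ vanishes on $C^*$, we have
$$B(dP)=\sum_i(\partial_{w_i}P)^2=Pa$$
for some polynomial $a$. In the direction of a nonzero $v\in C$, the polynomial $P$ has degree exactly one and the sum has degree at most two. Hence $a\in\cP$. It follows that
\begin{equation}\label{eq-Psi}
\begin{split}
\Psi(x,y)&=P(x)P(y)\,B\big(\varphi(x)-\varphi(y)\big)\\
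&=a(x)P(y)+P(x)a(y)-2\sum_i\partial_{w_i}P(x)\,\partial_{w_i}P(y)
\end{split}
\end{equation}
is a relation of rank at most $r^*+2$.

Suppose that $\Psi=0$. Along a generic ray $\varphi(y)$ tends to $0$ at infinity, so $B(\varphi(x))=0$. Then any two values of $\varphi$ are orthogonal for $B$, which is impossible since they span $V^*$. So $\Psi\neq0$, and Proposition \ref{prop-relations} gives $r^*\geq r$. By symmetry $r^*=r$.

\emph{Step 2: if $P(x)\neq0$, then $\varphi'(x)$ maps $W(B)$ bijectively onto $W(A)$ for some $A\in\cP_2$ of rank $r$.} We now know that $\Psi$ has rank exactly $r+2$. So $\cL(\Psi)$ is the whole span of $P$, $a$ and the $\partial_{w_i}P$. In particular it contains $P$, and by Proposition \ref{prop-relations} the quadratic term of $\Psi$ at $(x,x)$ is nonzero. By \eqref{eq-Psi}, this means that
$$A=B\circ\varphi'(x)=\sum_i\big(\varphi'(x)w_i\big)^2$$
is a nonzero element of $\cP_2$. Its rank is at least $r$, so the $r$ covectors $\varphi'(x)w_i$ are independent.

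\emph{Step 3: if $P(x)\neq0$, the kernel of $\varphi'(x)$ meets $C$ only in $0$.} Let $\Sigma\subset V$ be the union of the spaces $W(B)$, for $B\in\cP_2^*$ of rank $r$. Define $\Sigma^*\subset V^*$ in the same way from $\cP_2$. By the minimality of $r$, the forms of rank $r$ make up a closed subvariety of $\mathbb P(\cP_2)$, over which the spaces $W(A)$ form a vector bundle. Hence $\Sigma^*$ is closed.

Fix $w\neq0$ in $\Sigma$. By Step 2, $\Sigma^*$ contains
\begin{equation}\label{eq-phiprime}
P(x)^2\varphi'(x)w=P(x)\,d(\partial_wP)(x)-\partial_wP(x)\,dP(x)
\end{equation}
whenever $P(x)\neq0$. It therefore contains the right hand side for every $x$. As $\partial_wP$ does not vanish identically on $\{P=0\}$, we obtain $C^*\subset\Sigma^*$. By symmetry $C\subset\Sigma$, and the assertion follows from Step 2.

\emph{Step 4.} Let $v\in C$ with $\partial_vP(x)\neq0$, and put $\lambda=-P(x)/\partial_vP(x)$. Both $P$ and $dP$ are affine in the direction $v$. Hence $P(x+\lambda v)=0$, and formula \eqref{eq-phiprime} with $w=v$ reads
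$$P(x)^2\varphi'(x)v=-\partial_vP(x)\,dP(x+\lambda v)\in C^*.$$
By continuity $\varphi'(x)C\subset C^*$ whenever $P(x)\neq0$. By Step 3, the linear map $\varphi'(x)$ is finite on the cone $C$. Thus $\dim C\leq\dim C^*$, and by symmetry the dimensions are equal. As $C^*$ is irreducible, $\varphi'(x)C=C^*$. Since $C^*$ spans $V^*$, the map $\varphi'(x)$ is surjective. The assertion on $\psi'$ follows by symmetry.
\end{proof}

\subsection{The Jordan structure}\label{sec-structure}

\begin{lemma}\label{lem-quadratic}
After translations in $V$ and in $V^*$, the polynomials $P$ and $Q$ are homogeneous of the same degree, $P(x)Q(\varphi(x))$ is a nonzero constant, and $\varphi'(x)^{-1}$ is a homogeneous polynomial of degree two in $x$.
\end{lemma}

\begin{proof}
The symbol of $\sum p_\alpha(x)\partial^\alpha$ is $\sum p_\alpha(x)\xi^\alpha$, and it is preserved by \eqref{eq-fourier}. We have $D(s)=P(x)Q(\partial+s\varphi)$. On symbols the identity $D(s)=\widetilde D(s)$ therefore reads
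$$P(x)\,Q(\xi+s\varphi(x)+\partial_x)1=Q(\xi)\,P(x+s\psi(\xi)+\partial_\xi)1 .$$
Both sides are polynomials in $s$, so this holds for all $s\in\C$. For $h\neq0$ the pair $(P,Q(h\,\cdot))$ again satisfies condition iii) of Theorem \ref{th-criterion}. Writing its identity at $(\xi/h,s/h)$, we get the same formula with $h\partial_x$ and $h\partial_\xi$ in place of $\partial_x$ and $\partial_\xi$. Letting $h$ tend to $0$ gives
\begin{equation}\label{eq-classical}
P(x)\,Q(\xi+s\varphi(x))=Q(\xi)\,P(x+s\psi(\xi)).
\end{equation}

By Proposition \ref{prop-hessian} the maps $\varphi$ and $\psi$ are dominant. Comparing the degrees in $s$, we see that $P$ and $Q$ have the same degree $d$. Let $P_d,Q_d$ be their terms of degree $d$. The leading coefficients give
\begin{equation}\label{eq-legendre}
P(x)Q_d(\varphi(x))=Q(\xi)P_d(\psi(\xi))=b,
\end{equation}
a nonzero constant. Put $\pi(x)=(d\log Q_d)(\varphi(x))\in V$. On the left of \eqref{eq-classical}, the coefficient of $s^{d-1}$ is $b\langle\xi,\pi(x)\rangle$ plus a function of $x$ alone. On the right it is affine in $x$. So $\pi$ is an affine map. Let $M$ be its linear part.

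Differentiating \eqref{eq-legendre} gives $\varphi+\varphi'\pi=0$. Euler's identity for $Q_d$ gives $\langle\varphi,\pi\rangle=d$. Differentiating the latter in a direction $w$, we obtain $\langle\varphi(x),Mw-w\rangle=0$ for all $x$. Hence $M$ is the identity and $\pi(x)=x-x^0$ for some $x^0$. The equation $\langle\varphi(x),x-x^0\rangle=d$ says that $P$ is homogeneous in $x-x^0$. By symmetry $Q$ is homogeneous in $\xi-\xi^0$ for some $\xi^0$.

Translations preserve our hypotheses, so we may assume that $P$ and $Q$ are homogeneous. Then $\pi=\psi\circ\varphi$ is the identity, and $\psi'(\varphi(x))=\varphi'(x)^{-1}$. Divide \eqref{eq-classical} by $bs^d$ and take logarithms. The coefficients of $s^{-2}$ give
$$\langle\xi,\varphi'(x)^{-1}\xi\rangle=\langle\varphi'(\psi(\xi))x,x\rangle .$$
For generic $\xi$ the right hand side is a quadratic form in $x$. This proves the last assertion.
\end{proof}

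In the language of [E-K-P], the polynomial $Q$ is now, up to a constant, the multiplicative Legendre transform of $P$. The idea of defining a product by the third derivative of $\log P$ is due to Koecher [Ko]. For real convex potentials, the passage from a quadratic inverse Hessian to a Jordan algebra is due to Casalis [Ca]. We give the proof in the form needed here.

\begin{prop}\label{prop-irreducible}
The pair $(P,Q)$ is of Jordan type, with $l=1$ and $m_1=1$.
\end{prop}

\begin{proof}
We translate as in Lemma \ref{lem-quadratic}. Choose a point $\one$ with $P(\one)\neq0$, and identify $V^*$ with $V$ by means of the symmetric form $\beta=-\varphi'(\one)$. Put $R(x)=-\varphi'(x)^{-1}$, and let $R(x,y)$ be the symmetric bilinear map with $R(x,x)=R(x)$. These operators are self-adjoint for $\beta$, and $R(\one)$ is the identity.

The derivative of $\varphi'$ in the direction $w$ is $2R(x)^{-1}R(x,w)R(x)^{-1}$. The symmetry of the second derivative of $\varphi$ therefore gives
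\begin{equation}\label{eq-R}
R(x,R(x)a)\,a'=R(x,R(x)a')\,a\qquad(x,a,a'\in V).
\end{equation}
Define $L(x)=R(\one,x)$ and $xy=L(x)y$. By \eqref{eq-R} at $x=\one$ this product is commutative. Its unit is $\one$, and the form $\beta$ is associative.

Take $a'=\one$ and $x=\one+ty$ in \eqref{eq-R}. The coefficients of $t$ give $R(y,a)\one+2ya=3ya$, so $R(y,a)\one=ya$. For $a'=\one$, equation \eqref{eq-R} thus becomes
$$L(x)R(x)=R(x,x^2).$$
Put $x=\one+ty$ again. The coefficients of $t^2$ give $R(y)+2L(y)^2=L(y^2)+2R(y)$, that is $R(y)=2L(y)^2-L(y^2)$. Moreover $R(x,x^2)$ is self-adjoint, so $L(x)$ commutes with $R(x)$, hence with $L(x^2)$. Therefore $V$ is a Jordan algebra. By Euler's identity, $\varphi(x)=R(x)^{-1}x=x^{-1}$.

If $y$ is nilpotent, then $\frac d{dt}\log P(\one+ty)=\beta((\one+ty)^{-1},y)$ is a polynomial in $t$. Being the logarithmic derivative of a polynomial, it is zero. So $\beta(\one,y)=0$. If $y$ lies in an ideal of nilpotent elements, we get $\beta(a,y)=\beta(\one,ay)=0$ for all $a$, and $y=0$. Hence $V$ is a direct sum of simple algebras $J_i$.

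By associativity the $J_i$ are orthogonal for $\beta$, and by Schur's lemma $\beta$ is a nonzero multiple $\kappa_i$ of the trace form on $J_i$. Then $d\log P=\sum\kappa_i\,d\log\Delta_i$. Since $P$ is irreducible, comparison of the poles and residues shows that there is only one summand and that $\kappa_1=1$. So $\beta$ is the trace form and $P=c\Delta_1$. Finally $Q(x^{-1})=b/P(x)$ gives $Q=c'\Delta_1$.
\end{proof}

\subsection{Arbitrary pairs}

\begin{theorem}\label{th-reduced}
A reduced pair is a Smith pair if and only if it is of Jordan type.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{cor-jordan-smith}. Conversely, factor a reduced Smith pair as in Theorem \ref{th-criterion} iii). The spaces $W(P_i)$ span $V^*$ and the spaces $V_i=W(Q_i)$ span $V$. The orthogonality relations then show that $P_0$ and $Q_0$ are constant, that $V=V_1\oplus\dots\oplus V_l$, and that $W(P_i)=V_i^*$. Each $(P_i,Q_i)$ is thus a reduced Smith pair on $V_i$, and Proposition \ref{prop-irreducible} applies to it.
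\end{proof}

\begin{definition}
A model of $(P,Q)$ consists of a commutative subfield $F\subset\cK$, finitely generated over $\C$, of elements $a_1,\dots,a_k,b_1,\dots,b_k\in\cK$ $(k\geq0)$ which commute with $F$ and satisfy
$$[a_i,a_j]=[b_i,b_j]=0,\qquad[b_i,a_j]=\delta_{ij},$$
and of polynomials $p,q$ over $F$ such that $X=p(a_1,\dots,a_k)$ and $Y=q(b_1,\dots,b_k)$. We say that $(P,Q)$ is of Jordan type over a field of parameters if it has a model in which $(p,q)$ is of Jordan type over the algebraic closure $\overline F$.
\end{definition}

\begin{theorem}\label{th-classification}
A pair of nonzero polynomials is a Smith pair if and only if it is of Jordan type over a field of parameters.
\end{theorem}

\begin{proof}
In any model, $F$ and the $a_i,b_i$ generate a copy of the $k$-th Weyl algebra over $F$, since that algebra is simple. Hence $(P,Q)$ is a Smith pair if and only if $(p,q)$ is a Smith pair over $\overline F$. As an abstract field $\overline F$ is isomorphic to $\C$. So Corollary \ref{cor-jordan-smith} and Theorem \ref{th-reduced} hold over $\overline F$, and it is enough to find a model in which $(p,q)$ is reduced.

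There is an obvious model with $F=\C$. Choose a model with $k$ minimal, and suppose that $(p,q)$ is not reduced. Then $p$ or $q$ is killed by the derivative in some nonzero direction, which can be taken over $F$. Make a linear change of the $a_i$ over $F$, and the dual change of the $b_i$, so that either $q$ does not involve $b_k$ or $p$ does not involve $a_k$. Replace $F$ by $F(a_k)$ in the first case and by $F(b_k)$ in the second. This gives a model with $k-1$ in place of $k$, a contradiction.
\end{proof}

\begin{rem}\label{rem-examples}
Parameters do occur. Let $J$ be a simple Jordan algebra and $V=J\oplus\C^i\oplus\C^j$, with variables $(x,y,z)$ and dual variables $(\xi,\eta,\zeta)$. Take any nonzero polynomials $\alpha(y),\alpha'(\zeta)$ and any polynomial maps $M(y),M'(\zeta)$ with values in $J$. Then
$$P=\Delta\big(\alpha(y)x+M(y)\big),\qquad Q=\Delta\big(\alpha'(\zeta)\xi+M'(\zeta)\big)$$
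form a Smith pair, with $F=\C(y,\partial_z)$. If $\alpha,\alpha'$ are homogeneous of degree $m-1$ and $M,M'$ of degree $m$, then $P$ and $Q$ are forms of the same degree.
\end{rem}

Let now $P$ be a nonconstant form on $V=\C^N$, and let $\overline P$ be the form with conjugate coefficients. Put $Y=\overline P(\partial)$, and let $\mathcal H=\ker Y$ be the space of harmonic polynomials. By Fischer's theorem [Fi], $\C[V]=\bigoplus_{k\geq0}P^k\mathcal H$. For a quadratic form $\sum x_i^2$, the Howe correspondence depends on the fact that $Y$ respects this decomposition.

\begin{cor}
One has $Y(P^k\mathcal H)\subset P^{k-1}\mathcal H$ for all $k\geq1$ if and only if $(P,\overline P)$ is a Smith pair. In that case $P$ is, up to a constant, a product of powers of Jordan determinants in disjoint sets of linear coordinates.
\end{cor}

\begin{proof}
These inclusions give the first half of condition ii) in Theorem \ref{th-criterion}, and the second half is its complex conjugate. Conversely, for a Smith pair and $h\in\mathcal H$, we have $YX^kh=X^{k-1}D(k)h$, and $YD(k)h=D(k+1)Yh=0$ by \eqref{eq-shift}. After a unitary change of coordinates, $(P,\overline P)$ is a reduced pair in the variables which occur in $P$, and Theorem \ref{th-reduced} applies.
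\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generators and relations for $\cT_0[X,Y]$}

\subsection{Generalized Smith algebras and Euler elements}\hfill

We use the algebras of [Sm] and [Ru-1, \S7]. Let $\mathbf R$ be a commutative $\C$-algebra without zero divisors, let $f,u\in\mathbf R[t]$ and $n\in\N$. Consider generators $\tilde x,\tilde y,\tilde e$ over $\mathbf R$ with
$$[\tilde e,\tilde x]=(n+1)\tilde x,\qquad[\tilde e,\tilde y]=-(n+1)\tilde y .$$
Adding the relation $[\tilde y,\tilde x]=f(\tilde e)$ defines the Smith algebra $S(\mathbf R,f,n)$. Adding instead the relations
$$\tilde x\tilde y=u(\tilde e),\qquad\tilde y\tilde x=u(\tilde e+n+1)$$
defines the algebra $U(\mathbf R,u,n)$. It is a quotient of $S(\mathbf R,f,n)$ for $f(t)=u(t+n+1)-u(t)$, and it is a generalized Weyl algebra in the sense of Bavula [Ba].

\begin{definition}
An Euler element of weight $n+1$ for $(P,Q)$ is an element $e\in\cK$ such that $[e,X]=(n+1)X$ and $[e,Y]=-(n+1)Y$. Given such an element, we put $\cT=\C[X,X^{-1},Y,e]$. We denote by $\cT_0$ the centralizer of $e$ in $\cT$, and by $\cZ(\cT)$ the center of $\cT$.
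\end{definition}

The two conditions on $e$ can also be written
\begin{equation}\label{eq-euler}
X^{-1}eX=YeY^{-1}=e+n+1.
\end{equation}
If $P$ and $Q$ are forms of degree $n+1$, the Euler operator $E$ is an Euler element. The definitions of $\cT$ and $\cT_0$ are then those of [Ru-1].

\begin{lemma}\label{lem-euler}
A Smith pair with $[X,Y]\neq0$ has an Euler element of weight $1$.
\end{lemma}

\begin{proof}
As $D(0)\neq D(1)$, we have $D(s)=c_ms^m+c_{m-1}s^{m-1}+\cdots$ with $m\geq1$ and $c_m\neq0$. These coefficients commute with each other. Both conjugations in \eqref{eq-shift} fix $c_m$ and send $c_{m-1}$ to $c_{m-1}+mc_m$. So $e=c_{m-1}(mc_m)^{-1}$ satisfies \eqref{eq-euler} with $n=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th-main}
Let $P\in\C[V]$ and $Q\in\C[V^*]$ be nonzero polynomials, and put $X=P(x)$, $Y=Q(\partial)$.

{\rm 1)} Suppose that $XY$ commutes with $YX$, and let $e$ be an Euler element of weight $n+1$. Then the coefficients of the polynomial
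$$u_{XY}(t)=D\Big(\frac{t-e}{n+1}\Big)$$
generate $\cZ(\cT)$, the algebra $\cT_0$ is the polynomial ring $\cZ(\cT)[e]$, and $\tilde x\mapsto X$, $\tilde y\mapsto Y$, $\tilde e\mapsto e$ defines an isomorphism of $\cZ(\cT)$-algebras
$$U(\cZ(\cT),u_{XY},n)\simeq\cT_0[X,Y].$$
If $P$ and $Q$ are forms of degree $n+1$ and $e=E$, this algebra is contained in $\bD(V)$.

{\rm 2)} Suppose that $[X,Y]\neq0$. The following conditions are equivalent.

\quad{\rm a)} For some $\mathbf R$, $f$ and $n$ there is a homomorphism $S(\mathbf R,f,n)\to\cK$ which sends $\tilde x$ to $X$ and $\tilde y$ to $Y$.

\quad{\rm b)} $XY$ commutes with $YX$.

\quad{\rm c)} $(P,Q)$ is of Jordan type over a field of parameters.
\end{theorem}

\begin{proof}
1) The operators $D(s)$ lie in $\cT_0$, and by Theorem \ref{th-criterion} they commute with each other. So $u_{XY}$ is well defined, and its coefficients generate a commutative subalgebra $\mathbf A$ of $\cT_0$. By \eqref{eq-shift} and \eqref{eq-euler}, the two conjugations which appear there send $u_{XY}(t)$ to
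$$D\Big(\frac{t-e-(n+1)}{n+1}+1\Big)=u_{XY}(t).$$
Hence $\mathbf A\subset\cZ(\cT)$. Moreover
\begin{equation}\label{eq-final}
u_{XY}(e)=D(0)=XY,\qquad u_{XY}(e+n+1)=D(1)=YX .
\end{equation}
In particular $Y=X^{-1}u_{XY}(e)$, so that $\cT=\sum_{k\in\Z}\mathbf A[e]X^k$. The derivation $\ad e$ acts by $k(n+1)$ on the $k$-th term. Thus the sum is direct and $\cT_0=\mathbf A[e]$.

Let $\sigma(a)=X^{-1}aX$. If $p\in\mathbf A[t]$ has degree $k$ and leading coefficient $p_k$, then
$$(\sigma-1)^kp(e)=k!\,(n+1)^kp_k\neq0 .$$
Hence the powers of $e$ are independent over $\mathbf A$, and $p(e)$ commutes with $X$ only if $k=0$. Since $\cZ(\cT)\subset\cT_0$, we conclude that $\cZ(\cT)=\mathbf A$.

By \eqref{eq-final} the homomorphism $U(\mathbf A,u_{XY},n)\to\cT_0[X,Y]$ is well defined, and it is surjective. The defining relations show that $U(\mathbf A,u_{XY},n)$ is spanned over $\mathbf A$ by the monomials $\tilde e^j\tilde x^k$ $(j,k\geq0)$ and $\tilde e^j\tilde y^k$ $(j\geq0,\ k>0)$. Their images are independent over $\mathbf A$. Indeed $\ad e$ separates the various powers of $X$ and $Y$, these powers are invertible in $\cK$, and the $e^j$ are independent. So the homomorphism is injective. The last assertion holds because $E$ and the $D(s)$ lie in $\bD(V)$.

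2) In $S(\mathbf R,f,n)$ the element $\tilde x\tilde y$ commutes with $\tilde e$, hence with $\tilde y\tilde x=\tilde x\tilde y+f(\tilde e)$. So a) implies b). The converse follows from Lemma \ref{lem-euler} and 1). The equivalence of b) and c) is Theorem \ref{th-classification}.
\end{proof}

\begin{rem}
For the determinant of a simple Jordan algebra, with $e=E$, Corollary \ref{cor-jordan-smith} and part 1) give Theorem 7.3.2 of [Ru-1]. In that case $\cT_0[X,Y]$ is also the algebra of differential operators invariant under the derived group of the structure group [Ru-1, 5.3]. This identification, and its analogues in [Le] and [Ru-3], are neither used nor reproved here.
\end{rem}

\end{document}
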